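\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\diff}{\operatorname{Diff}}
\def\cO{\mathcal{O}}
\def\cR{\mathcal{R}}

\newtheorem{ttt}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}

\begin{document}
\title{Almost robust ergodicity by two shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tahzibi proved that, in an open set of transitive, conservative, partially hyperbolic diffeomorphisms of a three-manifold with nonzero Lyapunov exponents, the generic element is almost robustly ergodic. His proof and its later extensions depend on the perturbation theory of Bochi and Viana. We give a short proof which replaces that theory by an explicit composition of two shears. It quotes only the theorem of Oseledets and classical facts on dominated splittings and invariant manifolds.
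\end{abstract}

\section*{Introduction}

An ergodic conservative diffeomorphism is topologically transitive, and the converse is false. Tahzibi \cite{T} found an approximate converse in dimension three, for systems whose transitivity survives perturbation. Our aim is to simplify its proof.

Let $M$ be a closed Riemannian three-manifold with normalized volume $m$. We write $\diff^1_m(M)$ for the space of $C^1$ diffeomorphisms preserving $m$, and $\diff^{1+}_m(M)$ for those with H\"older derivative. The topology is always the $C^1$ topology.

An invariant splitting $E\oplus H$ over an invariant set $X$ is \emph{dominated} if there are $C>0$ and $\tau<1$ such that
$$
|Df^k(y)w|\le C\tau^k\,|Df^k(y)e|
$$
for all $y\in X$, $k\ge1$ and unit vectors $e\in E(y)$, $w\in H(y)$. As in \cite{T}, partial hyperbolicity is meant in the weak sense: $f$ or $f^{-1}$ has a dominated splitting $TM=E^u\oplus E^{cs}$ with $E^u$ uniformly expanded. The \emph{central} exponent is the middle one of the three Lyapunov exponents.

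\begin{defi}
A map $f\in\diff^{1+}_m(M)$ is \emph{$\epsilon$-ergodic} if it has an ergodic component of volume greater than $1-\epsilon$. A map $g\in\diff^1_m(M)$ is \emph{almost robustly ergodic} if, for each $\epsilon>0$, it has a neighbourhood in which every $f\in\diff^{1+}_m(M)$ is $\epsilon$-ergodic.
\end{defi}

\begin{ttt}[{\cite[Theorem 2]{T}}]\label{main}
Let $U\subset\diff^1_m(M)$ be open. Suppose that every $f\in U$ is transitive, is partially hyperbolic, and has nonzero central exponent almost everywhere. Then the almost robustly ergodic diffeomorphisms are residual in $U$.
\end{ttt}

The next consequence is stated in \cite{T} under the assumption that $U\cap\diff^{1+}_m(M)$ is dense in $U$, which Avila \cite{A} has since proved.

\begin{cor}\label{generic}
The ergodic elements of $U\cap\diff^{1+}_m(M)$ contain a countable intersection of relatively open and dense subsets.
\end{cor}

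Most of the work behind Tahzibi's proof lies in a result that he quotes, Proposition 4.17 of Bochi and Viana \cite{BV}: where domination fails, a small perturbation lowers the exponents. It is proved with realizable sequences, three separate ways of interchanging Oseledets directions (one of them by nested rotations of thin cylinders), Vitali coverings and a Kakutani castle. Today the conclusion of Theorem \ref{main} is known, for $C^2$ perturbations, at a generic map with some nonzero exponent \cite{AB,R,ACW}; see \cite[Lemma 2.7]{NR}. Those proofs also rest on \cite{BV}, and add further tools of $C^1$-generic dynamics.

We keep Tahzibi's plan, which is to separate a good set from a bad set and to work near a continuity point of the integrated exponents. The good set is treated by the argument of Hopf and Pesin, as in \cite{P,BDP,T}; we arrange it so that Pesin's ergodic decomposition theorem is not needed. The main simplification concerns the bad set. It is enough to lower the exponent by \emph{some} fixed multiple of its measure, and this weak form of the Bochi--Viana estimate has a direct proof, for three reasons.
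\begin{itemize}
\item Parallel shears add up under composition. One formula therefore replaces the three cases.
\item A rapidly oscillating shear fits in any open set, so no cylinders or Vitali coverings are required.
\item Since a constant factor may be lost, one tower of constant height is enough, and the effect of the perturbation on it is given by an identity.
\end{itemize}
The idea of sending the fastest direction into the slower ones is due to Ma\~n\'e \cite{M2} and was carried out in \cite{B,BV}. Accumulating small shears along an orbit also goes back to Ma\~n\'e (compare \cite{M1}). Oscillating shears are the laminates of convex integration (compare \cite{MS}). What we contribute is the way these ideas are combined.

\section{Preliminaries}

Let $f\in\diff^1_m(M)$. For a vector $v$, a covector $\xi$ and an endomorphism $S$ of $T_yM$, we denote their transports to $f^j(y)$ by
$$
v_j=Df^j(y)v,\qquad \xi_j=\xi\circ Df^j(y)^{-1},\qquad S_j=Df^j(y)\,S\,Df^j(y)^{-1}.
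$$
The theorem of Oseledets \cite{O} gives an invariant set of full measure, whose points are called regular, and measurable invariant functions $\lambda_1\ge\lambda_2\ge\lambda_3$ with sum zero. At a regular point there is a basis $v^1,v^2,v^3$, with dual basis $\xi^1,\xi^2,\xi^3$, such that
\begin{equation}\label{osel}
|v^i_j|=e^{j\lambda_i+o(|j|)},\qquad |\xi^i_j|=e^{-j\lambda_i+o(|j|)}\qquad (j\to\pm\infty).
\end{equation}
(The second estimate expresses the subexponential behaviour of angles.)

Where $\lambda_2<0$ we have $\lambda_1>0$, and the line $E=\mathbb Rv^1$ and the plane $H=\ker\xi^1$ form a measurable invariant splitting. We divide the regular points with $\lambda_2<0$ into two invariant sets. The \emph{good set} $G(f)$ consists of those over whose orbit $E\oplus H$ is dominated, and the \emph{bad set} $B(f)$ consists of the others. A periodic point is never bad. Reversing time changes the sign of $\lambda_2$, so for $f\in U$
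\begin{equation}\label{partition}
M=G(f)\cup G(f^{-1})\cup B(f)\cup B(f^{-1})\pmod 0.
\end{equation}

We use three classical facts. See \cite[Appendix B]{BDV} for the first, and \cite{P,PS} and \cite[Chapters 7 and 8]{BP} for the other two, in which $f\in\diff^{1+}_m(M)$.
\begin{itemize}
\item[(a)] A dominated splitting over an invariant set extends to a continuous dominated splitting over its closure.
\item[(b)] Through almost every $x$ with $\lambda_2(x)<0$ passes a $C^1$ disc $W^s(x)$, tangent to $H(x)$ at $x$, whose points are forward asymptotic to $x$. If $m(N)=0$, then $N\cap W^s(x)$ has zero area for almost every such $x$.
\item[(c)] Let $X$ be compact and invariant, with a dominated splitting $E\oplus H$ in which $E$ is a uniformly expanded line. Through each $y\in X$ passes a curve $W^u(y)$, tangent to $E(y)$ at $y$, whose points are backward asymptotic to $y$. These curves have uniform size and vary continuously in the $C^1$ topology. Their holonomies between nearby transversals take sets of zero area to sets of zero area.
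\end{itemize}

\begin{pro}\label{good}
If $f\in\diff^{1+}_m(M)$ is transitive, then $G(f)\cup G(f^{-1})$ is a null set or a single ergodic component.
\end{pro}

\begin{proof}
Fix a continuous function $u$, and let $u^+$ and $u^-$ be the upper limits of its forward and backward Birkhoff averages. It suffices to show that $u^+$ is almost everywhere constant on $G(f)\cup G(f^{-1})$. Let $N$ be the null set of points which are not forward recurrent or at which $u^+\ne u^-$.

By (b), almost every $x\in G(f)$ lies outside $N$ and is such that $N\cap W^s(x)$ has zero area. Take such a point and let $X$ be the closure of its orbit. By (a), $E\oplus H$ extends to $X$. There $E$ is uniformly expanded, because
$$
1=|\det Df^k|\le C'\,\|Df^k|E\|\,\|Df^k|H\|^2\le C''\tau^{2k}\,\|Df^k|E\|^3 .
$$
The points of $W^s(x)\setminus N$ are recurrent and forward asymptotic to $x$, so they belong to $X$. They are dense in $W^s(x)$, and hence $W^s(x)\subset X$.

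Choose $C^1$ coordinates at $x$ in which a small disc $\Sigma\subset W^s(x)$ centred at $x$ is horizontal. By (c), the unstable holonomy from $\Sigma$ to each nearby horizontal plane is continuous and uniformly close to the vertical translation. By Brouwer's theorem its image contains the translate of a fixed smaller disc. Thus the curves $W^u(y)$, $y\in\Sigma$, cover an open neighbourhood $O_x$ of $x$. If $y\in\Sigma\setminus N$ and $z\in W^u(y)$, then
$$
u^-(z)=u^-(y)=u^+(y)=u^+(x).
$$
By (c) and Fubini's theorem, $u^+=u^-=u^+(x)$ almost everywhere in $O_x$.

Applied to $f^{-1}$, the argument gives the same conclusion for almost every $x\in G(f^{-1})$. Given two points $x,x'$ of either kind, some iterate of $O_x$ meets $O_{x'}$, by transitivity. Since $u^+$ is invariant, $u^+(x)=u^+(x')$.
\end{proof}

\section{Domination of the Oseledets splitting}

It remains to show that the bad sets are small. Put
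$$
L_n(f)=\frac1n\int_M\log\|Df^n\|\,dm,\qquad L(f)=\int_M\lambda_1\,dm .
$$
By subadditivity $L=\lim L_n=\inf L_n$, so $L$ is upper semicontinuous.

\begin{pro}\label{bad}
Let $f\in\diff^1_m(M)$ and suppose that $\lambda_1\ge c>0$ on $B(f)$. Then every neighbourhood $\cO$ of $f$ in $\diff^1_m(M)$ satisfies
$$
\inf_{\cO}L\le L(f)-\frac{c}{80}\,m(B(f)).
$$
\end{pro}

Before proving this, we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The points of $U$ at which both $f\mapsto L(f)$ and $f\mapsto L(f^{-1})$ are continuous form a residual set $\cR$. Let $g\in\cR$ and $0<\epsilon<1$. One of $g$, $g^{-1}$ has a strictly invariant expanding cone field, and this persists under perturbation. So there is $c>0$ such that, for every $f$ near $g$, either $\lambda_1\ge2c$ at all regular points or $-\lambda_3\ge 2c$ at all of them. The exponents have sum zero, so in both cases the top exponents $\lambda_1$ of $f$ and $-\lambda_3$ of $f^{-1}$ are at least $c$.

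Let $\cO\subset U$ be an open neighbourhood of $g$ where this holds and where both functions have oscillation less than $c\epsilon/160$. For $f\in\cO$, Proposition \ref{bad} shows that $B(f)$ and $B(f^{-1})$ have measure less than $\epsilon/2$. By (\ref{partition}) and Proposition \ref{good}, every $f\in\cO\cap\diff^{1+}_m(M)$ is $\epsilon$-ergodic.
\end{proof}

Now fix $f$, $c$ and $\cO$ as in Proposition \ref{bad}. Identify the tangent spaces at nearby points by parallel transport. Call $P\in\diff^1_m(M)$ \emph{small} if $d(P(z),z)<11\theta$ and $\|DP(z)-I\|<11\theta$ for all $z$, where $\theta\in(0,1)$ is chosen so that $f\circ P\in\cO$ for every small $P$.

A \emph{shear} is a linear map $I+S$, where $S=w\otimes\xi$ is nonzero and $\xi(w)=0$. Note that $(I+sS)(I+tS)=I+(s+t)S$. The first lemma says that on a bad orbit two shears take $E$ into $H$. The first of them may be large, but it splits into pieces which become small when placed at successive points of the orbit.

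\begin{lem}\label{linear}
Every orbit in $B(f)$ contains a point $y$ with the following property. There are shears $I+S$ and $I+S'$ of $T_yM$, an integer $k\ge1$, and positive numbers $t_0,\dots,t_{k-1}$ with sum $1$, such that
$$
(I+S')(I+S)E(y)\subset H(y),\qquad \|t_jS_j\|\le\theta\quad(0\le j<k),\qquad \|S'_k\|\le\theta .
$$
\end{lem}

\begin{proof}
Consider any $y$ in the orbit, any $k\geq1$ and any unit vectors $e\in E(y)$, $w\in H(y)$. Let $\xi$ be the covector with kernel $H(y)$ and $\xi(e)=1$. Put
$$
r_j=\frac1{|w_j|\,|\xi_j|},\qquad \sigma_k=r_0+\dots+r_{k-1},\qquad S=\theta\sigma_k\,w\otimes\xi,\qquad t_j=\frac{r_j}{\sigma_k}.
$$
Then $\|t_jS_j\|=\theta$. Let $v=(I+S)e=e+\theta\sigma_kw$, and write $v_k=p+q$ with $p$ in $H(f^ky)$ and $q$ orthogonal to it. Since $\xi_k(v_k)=1$, we have $|q|=1/|\xi_k|$.

Suppose that $|\xi_k||v_k|>2/\theta$ for some choice of the data. Then $|q|<\theta|v_k|/2$, so $|q|<\theta|p|$. Define $S'$ by $S'_k=-q\,\langle p,\cdot\rangle/|p|^2$. Then $\|S_k'\|<\theta$ and $(I+S'_k)v_k=p$, as required.

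Otherwise $|\xi_k|\,|e_k\pm\theta\sigma_kw_k|\le2/\theta$ for all choices, since $w$ may be replaced by $-w$. Taking the sum and the difference of these two vectors gives
$$
|\xi_k||e_k|\le2/\theta,\qquad r_k\ge\kappa\sigma_k,\qquad\text{where }\kappa=\theta^2/2 .
$$
The first inequality, applied at $f^{-1}(y)$ with $k=1$, gives $r_0=1/|\xi|\ge\theta/2$. The second gives $\sigma_{k+1}\ge(1+\kappa)\sigma_k$. As $|\xi_k||e_k|\ge\xi_k(e_k)=1$, we obtain
$$
\frac{|e_k|}{|w_k|}\ge r_k\ge\frac{\kappa\theta}2(1+\kappa)^{k-1}
$$
for all $y,k,e,w$. So the splitting is dominated over the orbit, a contradiction.
\end{proof}

Next we realize a shear on most of an arbitrary open set.

\begin{lem}\label{flow}
Let $I+S$ be a shear of $\mathbb R^3$ and let $V\subset\mathbb R^3$ be open, bounded and nonempty. There are smooth volume preserving flows $\phi_\nu^t$, compactly supported in $V$, and smooth functions $s_\nu:V\to[-10,10]$ such that, as $\nu\to\infty$,
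$$
D\phi^t_\nu(z)=I+t\,s_\nu(z)S+o(1)
$$
uniformly in $z\in V$ and $t\in[0,1]$. For large $\nu$, the set $\{s_\nu=1\}$ occupies more than three quarters of the volume of $V$.
\end{lem}

\begin{proof}
Choose linear coordinates in which $S=\partial_2\otimes dz_1$. Let $\beta$ be smooth and $1$-periodic, with $|\beta''|\le10$ and $\beta''=1$ on $[0,7/8]$. It exists because the rest of the period leaves room to give $\beta''$ mean zero. Let $\chi:V\to[0,1]$ be smooth, compactly supported, and equal to $1$ on at least $7/8$ of $V$. Put
$$
K=\nu^{-2}\chi(z)\beta(\nu z_1),\qquad Y=(-\partial_2K,\ \partial_1K,\ 0),\qquad s_\nu=\chi(z)\beta''(\nu z_1).
$$
The field $Y$ is divergence free, and $DY=s_\nu S+O(1/\nu)$. In time at most one, its flow $\phi^t_\nu$ changes $z$ by $O(1/\nu)$ and $z_1$ by $O(1/\nu^2)$. It therefore changes $s_\nu$ by $O(1/\nu)$. The variational equation and $S^2=0$ give
$$
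D\phi_\nu^t(z)=\exp(ts_\nu(z)S)+O(1/\nu)=I+ts_\nu(z)S+O(1/\nu).
$$
Finally, $\nu z_1$ becomes equidistributed modulo $1$ on $\{\chi=1\}$, and $(7/8)^2>3/4$.
\end{proof}

For an isomorphism $R:T_zM\to T_{z'}M$ define
$$
\Delta_n(R)=\frac1{n^2}\sum_{a=0}^{n-1}\log\frac{\|Df^{n-a}(z')\,R\,Df^a(f^{-a}z)\|}{\|Df^n(f^{-a}z)\|}.
$$
This continuous function of $(z,z',R)$ is the average effect of inserting $R$ into an orbit segment of length $n$. We call an open ball $Q$ \emph{$n$-useful} if $Q,fQ,\dots,f^{n-1}Q$ are pairwise disjoint and, for every open $V\subset Q$, there are $h_0,\dots,h_{n-1}\in\diff^1_m(M)$, compactly supported in $V$, such that
\begin{itemize}
\item[(i)] each $f^jh_jf^{-j}$ is small;
\item[(ii)] $h=h_{n-1}\cdots h_0$ satisfies $\int_V\Delta_n(Dh)\,dm\le-\frac c{10}\,m(V)$.
\end{itemize}
Allowing every open subset $V$ is a device borrowed from \cite{B}.

\begin{lem}\label{local}
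The point $y$ of Lemma \ref{linear} is the centre of an $n$-useful ball for every large $n$.
\end{lem}

\begin{proof}
For $|s|,|s'|\le10$ put $R(s,s')=(I+s'S')(I+sS)$. Its entries $R_{il}$ in the Oseledets basis at $y$ are bounded. For $a+b=n$,
$$
Df^b(y)\,R(s,s')\,Df^a(f^{-a}y)=\sum_{i,l}R_{il}\;v^i_b\otimes\xi^l_{-a}.
$$
By (\ref{osel}), uniformly in $0\le a<n$,
$$
\|v^i_b\otimes\xi^l_{-a}\|=e^{b\lambda_i+a\lambda_l+o(n)},\qquad
\|Df^n(f^{-a}y)\|\ge\frac{|v^1_b|}{|v^1_{-a}|}=e^{n\lambda_1+o(n)} .
$$
We always have $b\lambda_i+a\lambda_l\le n\lambda_1$. If $s=s'=1$ then $R_{11}=0$, and all other terms have $b\lambda_i+a\lambda_l\le n\lambda_1-c\min(a,b)$. Since $n^{-2}\sum_a\min(a,n-a)\to1/4$, every large $n>k$ satisfies
\begin{equation}\label{gain}
\max_{|s|,|s'|\le10}\Delta_n(R(s,s'))<\frac c{50},\qquad \Delta_n(R(1,1))<\frac c{50}-\frac c4 .
\end{equation}

Fix such an $n$. Take a chart at $y$ in which $m$ is Lebesgue measure, and regard $S$ and $S'$ as constant matrices. Since $y$ is not periodic, continuity gives a ball $Q$ centred at $y$ with the following properties. The sets $f^jQ$, $0\le j<n$, are disjoint and have diameter less than $\theta$. For all $z,z'\in\overline Q$, the inequalities (\ref{gain}) hold with $R(s,s')$ viewed as a map $T_zM\to T_{z'}M$. For the same $z,z'$ and $|s|\le10$, the maps
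$$
Df^j(z')(I+st_jS)Df^j(z)^{-1}\quad(j<k),\qquad Df^k(z')(I+sS')Df^k(z)^{-1}
$$
are at distance less than $11\theta$ from $I$. Indeed, for $z=z'=y$ that distance is at most $10\theta$, by Lemma \ref{linear}.

Given a nonempty open set $V\subset Q$, apply Lemma \ref{flow} to $S$ and to $S'$, obtaining $\phi_\nu^t,s_\nu$ and $\tilde\phi_\nu^t,\tilde s_\nu$. Put
$$
h_j=\phi_\nu^{t_j}\quad(j<k),\qquad h_k=\tilde\phi_\nu^1,\qquad h_j=\mathrm{id}\quad(j>k).
$$
For large $\nu$, (i) holds by the choice of $Q$. Since $\sum t_j=1$, we have $h=\tilde\phi^1_\nu\circ\phi^1_\nu$ and
$$
Dh(z)=R\big(s_\nu(z),\tilde s_\nu(\phi^1_\nu z)\big)+o(1).
$$
The map $\phi^1_\nu$ preserves $V$ and $m$, so both arguments of $R$ equal $1$ on at least half of $V$. For large $\nu$, (\ref{gain}) now bounds the mean of $\Delta_n(Dh)$ over $V$ by $c/50-c/8<-c/10$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bad}]
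Write $B=B(f)$; we may assume that $m(B)>0$.

We first choose a tower. Let $\Omega_n$ be the union of the $n$-useful balls. By Lemmas \ref{linear} and \ref{local}, each point of $B$ belongs to $\bigcup_{|j|\le n}f^j\Omega_n$ for all large $n$. Hence, for every large $n$, there are finitely many $n$-useful balls $Q_1,Q_2,\dots$ such that
$$
m\Big(\bigcup_i\bigcup_{|j|\le n}f^jQ_i\Big)\ge\frac12\,m(B).
$$
Define inductively open sets with null boundary by
$$
V_i=Q_i\setminus\bigcup_{l<i}\bigcup_{|j|<n}f^j\overline{V_l},
$$
and let $V$ be their union. The sets $f^jV_i$, $0\le j<n$, are pairwise disjoint, and every $Q_i$ lies in $\bigcup_{|j|<n}f^j\overline V$. Thus $\bigcup_{|j|<2n}f^j\overline V$ has measure at least $m(B)/2$, and
\begin{equation}\label{tower}
n\,m(V)\ge m(B)/8 .
\end{equation}
Gluing the maps provided for the sets $V_i$, we get $h_0,\dots,h_{n-1}$ and $h$, compactly supported in $V$ and satisfying (i) and (ii).

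Let $P$ equal $f^jh_jf^{-j}$ on $f^jV$ for $0\le j<n$, and the identity off this tower. It is small, so $g=f\circ P$ belongs to $\cO$. We compare $g$ with the simpler map $\tilde g=f\circ h$. Both equal $f$ off the tower, both take each floor onto the next, and $g^n=f^nh=\tilde g^n$ on $V$. Let $\psi$ equal $g^j\tilde g^{-j}$ on $f^jV$ for $0\le j<n$, and the identity elsewhere. It is compactly supported in each floor, so $\psi\in\diff^1_m(M)$, and $g\psi=\psi\tilde g$. Hence $L(g)=L(\tilde g)$.

An orbit segment of $\tilde g$ of length $n$ meets $V$ at most once. So $\tilde g^n=f^{n-a}hf^a$ on $f^{-a}V$ for $0\le a<n$, and $\tilde g^n=f^n$ near every other point. Since $f$ preserves $m$, this gives the identity
$$
L_n(\tilde g)=L_n(f)+n\int_V\Delta_n(Dh)\,dm .
$$
By (ii) and (\ref{tower}),
$$
\inf_\cO L\le L(g)=L(\tilde g)\le L_n(\tilde g)\le L_n(f)-\frac c{80}\,m(B).
$$
Letting $n\to\infty$ proves the proposition, and with it Theorem \ref{main}.
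\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
The space $\diff^1_m(M)$ is Baire, so Theorem \ref{main} gives open dense sets $U_n\subset U$ whose $C^{1+}$ elements are $1/n$-ergodic. Smooth maps are dense in $\diff^1_m(M)$ by \cite{A}. Hence each $U_n$ meets $U\cap\diff^{1+}_m(M)$ in a relatively open and dense set. A map lying in all these sets is ergodic.
\end{proof}

\end{document}
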